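\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\K{{\mathbb K}}
\def\LL{{\cal L}}\def\DD{{\cal D}}\def\HH{{\cal H}}
\def\x{{\bf x}}\def\y{{\bf y}}\def\z{{\bf z}}\def\1{{\bf 1}}
\def\<{\langle}\def\>{\rangle}\def\wt{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\bf Global heat kernel estimates for $\Delta+\Delta^{\alpha/2}$ under gradient perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Hu compared the heat kernel of $\Delta+a^\alpha\Delta^{\alpha/2}+b\cdot\nabla$, for $b$ in the Kato class, with the unperturbed kernel on bounded time intervals. We study when the comparison holds for all times in $\R^d$, $d\ge2$. For $\alpha<1$ it holds for every Kato class drift, and we find the optimal dependence of the constants on $a$. For $\alpha\ge1$ this is false, and a global Kato norm of $b$ enters. Finiteness of this norm is sufficient when $\alpha=1$ and is not sufficient when $\alpha>1$. In the latter case it suffices that the norm be tight at infinity. None of these results needs smallness of $b$ or a condition on its divergence. We also obtain estimates uniform in $a$ and a uniform ratio limit theorem.
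\end{abstract}

\section{Introduction}

Let $d\ge2$, $\alpha\in(0,2)$ and $a>0$. Denote by $Z^a$ the L\'evy process on $\R^d$ generated by $\Delta+a^\alpha\Delta^{\alpha/2}$, and by $p^a(t,x-y)$ its transition density. Adding a drift $b$ leads to
\begin{equation}\label{sde}
dX_t=dZ^a_t+b(X_t)\,dt,\qquad \LL^{a,b}=\Delta+a^\alpha\Delta^{\alpha/2}+b\cdot\nabla .
\end{equation}
We ask when the heat kernel $p^{a,b}$ of $\LL^{a,b}$ satisfies, for some constants $C,\lambda\ge1$,
\begin{equation}\label{HK}\tag{HK}
C^{-1}p^a(t/\lambda,x-y)\le p^{a,b}(t,x,y)\le C\,p^a(\lambda t,x-y)\quad\text{for all }t>0,\ x,y\in\R^d .
\end{equation}

The process $Z^a$ is diffusive at small scales and stable at large ones. Put
\begin{gather*}
\rho(t)=t^{1/2}\vee at^{1/\alpha},\qquad \theta(t)=\frac{a^\alpha t}{\rho(t)^\alpha}\le1,\qquad
\Psi(t,x)=\frac{\rho(t)^\alpha}{(\rho(t)+|x|)^{d+\alpha}},\\
\Phi_\beta(t,x)=\rho(t)^{-d}e^{-\beta|x|^2/\rho(t)^2}+\theta(t)\Psi(t,x).
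\end{gather*}
The estimates of \cite[Theorem 1.4]{CK} and \cite[Theorem 1.1]{CKS} (see also \cite{SV}) can be written as
\begin{equation}\label{free}
\Phi_{\beta_*}(t,x)\lesssim p^a(t,x)\lesssim\Phi_{\beta_0}(t,x),\qquad a,t>0,\ x\in\R^d,
\end{equation}
with constants depending only on $d$ and $\alpha$. So for fixed $a$ and $t\ge1$, \eqref{HK} says that $p^{a,b}(t,x,y)\asymp t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$.

\begin{defn}\rm
The Kato class $\K_{d,1}$ consists of the functions $f$ for which
$M_f(r):=\sup_x\int_{|x-y|<r}|f(y)||x-y|^{1-d}dy$ tends to $0$ as $r\downarrow0$. For $\gamma\in(0,2]$ put
\[
\|f\|_\gamma=\sup_{x\in\R^d}\int_{\R^d}|f(y)|\big(|x-y|^{1-d}\wedge|x-y|^{\gamma-1-d}\big)dy .
\]
We call $f\in\K_{d,1}$ \emph{$\gamma$-tight} if $\|f\1_{\{|y|>R\}}\|_\gamma\to0$ as $R\to\infty$.
\end{defn}

If $\gamma<1$, then $\|f\|_\gamma<\infty$ for every $f\in\K_{d,1}$. If $\gamma>1$, then every $f\in\K_{d,1}$ in the Lorentz space $L^{d/(\gamma-1),1}$ is $\gamma$-tight. Tightness is modelled on the Green-tight potentials of \cite{Zhao}.

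For $b\in\K_{d,1}$, Chen and Hu \cite{CH} constructed $p^{a,b}$ and proved the two bounds in \eqref{HK} for $t\le T$, uniformly in $a\in(0,M]$. Their constant grows exponentially with $T$. Their work builds on that of Zhang \cite{Zh} for $\Delta$ and of Bogdan and Jakubowski \cite{BJ} for $\Delta^{\alpha/2}$. It was extended to variable, time-dependent coefficients in \cite{CHXZ}, again for bounded times. Global estimates for $\Delta^{\alpha/2}+b\cdot\nabla$ with $\alpha>1$ and a small divergence-free drift are due to Jakubowski \cite{J}. For second order elliptic operators, Sakellaris \cite{S} proved scale invariant Green function bounds for drifts in $L^{d,1}$ of any size. That the tail of the jump measure governs large scales is also familiar from periodic homogenization \cite{CCKW}.

Our first theorem removes the time horizon from \cite[Theorem 1.3]{CH} with no new hypothesis on $b$.

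\begin{thm}\label{T1}
Let $\alpha\in(0,1)$ and $b\in\K_{d,1}$. Then \eqref{HK} holds for every $a>0$. More precisely, let $a\in(0,M]$ and $L=1\vee a^{-\alpha/(1-\alpha)}$. There is $c=c(d,\alpha,M,M_b)$ such that
\begin{equation}\label{e:T1}
c^{-1}L^{-1}\le\frac{p^{a,b}(t,x,y)}{p^a(t,x-y)}\le c\,L^{d}\qquad\text{for }t\ge L,\ x,y\in\R^d .
\end{equation}
Neither power of $L$ can be improved as $a\to0$, even for $|b|\le1$ and in the limit $t\to\infty$.
\end{thm}

\begin{thm}\label{T2}
Let $\alpha=1$, $b\in\K_{d,1}$ and $\|b\|_1<\infty$. Then \eqref{HK} holds for every $a>0$, with constants depending only on $d$, $a$, $M_b$ and an upper bound for $\|b\|_1$.
\end{thm}

\begin{thm}\label{T3}
{\rm(i)} If $\alpha\in[1,2)$ and $b$ is $\alpha$-tight, then \eqref{HK} holds for every $a>0$.

{\rm(ii)} If $\alpha\in(0,2)$ and $b$ is $2$-tight, then \eqref{HK} holds with constants independent of $a\in(0,M]$.
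\end{thm}

The next theorem shows how far conditions on the size of $b$ can go.

\begin{thm}\label{T4}
Fix $a>0$.

{\rm(i)} Let $0\le V\in\K_{d,1}$. If \eqref{HK} holds with common constants for all $b$ with $|b|\le V$, then $\|V\|_\alpha<\infty$.

{\rm(ii)} Let $\alpha\in(1,2)$. There is a continuous $b$, vanishing at infinity, such that $\|b\|_\alpha<\infty$ and $p^{a,b}(t,x,y)/p^a(t,x-y)$ is unbounded on $[1,\infty)\times\R^d\times\R^d$.
\end{thm}

Thus \emph{the condition $\|b\|_\alpha<\infty$ implies \eqref{HK} for all $b\in\K_{d,1}$ if and only if $\alpha\le1$}, and in that range it is the exact size condition. For $\alpha>1$ we do not characterize all admissible majorants $V$, but we do characterize the radial ones.

\begin{cor}\label{C}
Let $V\ge0$ be bounded and nonincreasing on $[0,\infty)$. For fixed $a$, \eqref{HK} holds for every $b$ with $|b(x)|\le V(|x|)$ if and only if $\int_1^\infty V(r)r^{\alpha-2}dr<\infty$. It holds for every such $b$ uniformly in $a\in(0,M]$ if and only if $\int_1^\infty V(r)\,dr<\infty$. In particular, \eqref{HK} holds for all $b\in\K_{d,1}$ if and only if $\alpha<1$.
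\end{cor}

\begin{thm}\label{T5}
Fix $a>0$. Suppose that $\alpha<1$ and $b\in\K_{d,1}$, or that $\alpha\ge1$ and $b$ is $\alpha$-tight. There is a continuous function $m$, bounded above and below by positive constants, such that $\int m(x)p^{a,b}(t,x,y)dx=m(y)$ for all $t>0$ and
\[
\lim_{t\to\infty}\ \sup_{x,y\in\R^d}\Big|\frac{p^{a,b}(t,x,y)}{p^a(t,x-y)}-m(y)\Big|=0 .
\]
\end{thm}

The perturbation series need not converge at large times, so the proofs rely on positivity instead. For $\alpha<1$ we apply the perturbed semigroup to $p^a(\sigma,\cdot)$, one unit of time after another, and the relative errors are summable. For $\alpha=1$ we bound the entropy of the heat kernel by the quadratic variation, across scales, of its mean velocity. This is in the spirit of the square function description of $A_\infty$ weights in \cite{FKP}. For tight drifts we use a renewal inequality. The counterexample repeatedly replaces a drift by sparse small copies of a fixed one, much as small obstacles replace a potential in \cite{CM}. Lemma \ref{3P} is a global form of the 3P inequalities in \cite{Zh,BJ,CH}, and Lemma \ref{low} follows \cite[Section 5]{CH}.

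Section 2 collects the basic estimates. Sections 3, 4 and 5 treat $\alpha<1$, $\alpha=1$ and tight drifts. Section 6 proves Theorem \ref{T5} and the optimality of \eqref{e:T1}. Section 7 proves Theorem \ref{T4} and Corollary \ref{C}.

We assume $a\in(0,M]$ and write $p=p^a$, $q=p^{a,b}$, $\LL=\LL^{a,b}$ and $p^y_t(x)=p(t,x-y)$. The semigroup with kernel $q$ is $P_t$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $d,\alpha,M$, the function $M_b$ and the fixed parameters of the statement at hand, and not on $a$.

\section{Preliminaries}

For kernels $f,g$ put $(f\circledast g)(t,x,y)=\int_0^t\!\int f(t-s,x,z)g(s,z,y)\,dz\,ds$. Functions of $(t,x)$ are regarded as kernels through $x-y$, and $b\cdot\nabla p$ is the kernel $b(z)\cdot(\nabla p)(s,z-y)$. We use the following results of \cite[Theorems 1.2--1.5 and 5.3]{CH}, valid for $b\in\K_{d,1}$.

\begin{itemize}
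\item[(F1)] The kernel $q$ is positive, jointly continuous and conservative. It satisfies the Chapman--Kolmogorov equation and Duhamel's formula $q=p+q\circledast(b\cdot\nabla p)$ for all $t>0$.
\item[(F2)] There are $\beta,\beta_*>0$, depending only on $d,\alpha,M$, such that for each $T$ we have $\Phi_{\beta_*}\lesssim q\lesssim\Phi_\beta$ on $(0,T]$, with constants depending also on $T$.
\item[(F3)] The kernel $q$ is the transition density of a Feller process $X$ that solves \eqref{sde} weakly. Its L\'evy system has kernel ${\cal A}\,a^\alpha|x-y|^{-d-\alpha}$, where ${\cal A}={\cal A}(d,\alpha)>0$.
\end{itemize}

By subordination, $\nabla p(t,x)=-2\pi x\,p_{(d+2)}(t,(x,0,0))$, where $p_{(d+2)}$ is the density of $Z^a$ in dimension $d+2$; see the proof of \cite[Theorem 2.2]{CH}. After decreasing $\beta_0$, \eqref{free} gives
\begin{equation}\label{grad}
|\nabla p(t,x)|\lesssim\Phi_{\beta_0}(t,x)/\rho(t),\qquad |\nabla p(t,x)|\gtrsim|x|\rho(t)^{-d-2}\ \text{ if }|x|\le\rho(t).
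\end{equation}
We fix $\beta<\beta_0$ in (F2), and use the same $\beta_*$ in (F2) and \eqref{free}.

The functions $\theta(t)$ and $\rho(t)^d\Phi_\beta(t,x)$ are nondecreasing in $t$. We have $\Phi_\beta\lesssim\Psi$ always, and $\Phi_\beta\asymp\Psi$ wherever $\theta\gtrsim1$. For $\lambda\ge1$,
\begin{equation}\label{rho}
\lambda^{1/2}\rho(t)\le\rho(\lambda t)\le\lambda^{1/\alpha}\rho(t).
\end{equation}
Hence, for any $\beta_1>0$, $\lambda\ge1$ and $|z|\le\rho(t)$,
\begin{equation}\label{shift}
\Phi_{\beta_1}(t,x)\lesssim\Phi_{\lambda\beta_1}(\lambda t,x),\quad
\Phi_{\beta_1}(\lambda t,x)\lesssim\Phi_{\lambda^{-2/\alpha}\beta_1}(t,x),\quad
\Phi_{\beta_1}(t,x+z)\lesssim\Phi_{\beta_1/2}(t,x).
\end{equation}
In particular, \eqref{HK} is equivalent to $\Phi_{\beta_2}\lesssim q\lesssim\Phi_{\beta_1}$ for all $t>0$ and some $\beta_1,\beta_2>0$.

\begin{lem}\label{3P}
Let $r,s>0$, $t=r+s$, $\sigma=r\wedge s$ and $0<\beta_1<\beta_2$. For $u,v\in\R^d$,
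\begin{align*}
\Psi(r,u)\Psi(s,v)&\lesssim\Psi(t,u+v)\big(\Psi(\sigma,u)+\Psi(\sigma,v)\big),\\
\Phi_{\beta_1}(r,u)\Phi_{\beta_2}(s,v)&\lesssim\Phi_{\beta_1}(t,u+v)\big(\Psi(\sigma,u)+\Psi(\sigma,v)\big).
\end{align*}
\end{lem}

\begin{proof}
The first bound follows from $\rho(r)\rho(s)\le\rho(t)\rho(\sigma)$ and $\rho(t)+|u+v|\lesssim(\rho(r)+|u|)+(\rho(s)+|v|)$. In the second, the three products that contain a factor $\theta\Psi$ are $\lesssim\theta(t)\Psi(r,u)\Psi(s,v)$, so the first bound applies to them.

For the product of the Gaussian terms put $A=\rho(r)^2$ and $B=\rho(s)^2$. Then $A+B\le\rho(t)^2$. If $s\le r$,
\[
\beta_1\frac{|u|^2}A+\beta_2\frac{|v|^2}B\ge\beta_1\frac{|u+v|^2}{A+B}+(\beta_2-\beta_1)\frac{|v|^2}B .
\]
If $r\le s$, choose $c\in(0,\beta_1)$ with $\frac{\beta_1}{\beta_1-c}+\frac{\beta_1}{\beta_2}=2$. Since $A\le B$, we have $\frac A{\beta_1-c}+\frac B{\beta_2}\le\frac{A+B}{\beta_1}$. By the Cauchy--Schwarz inequality the left side above is then at least $\beta_1|u+v|^2/(A+B)+c|u|^2/A$. Finally use $\rho(r\vee s)\asymp\rho(t)$.
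\end{proof}

Define
\[
k(z)=\int_0^\infty\frac{\Psi(s,z)}{\rho(s)}\,ds,\qquad N(f)=\sup_x\int|f(z)|k(x-z)\,dz .
\]
The substitution $u=\rho(s)$, for which $ds\le2(u\wedge a^{-\alpha}u^{\alpha-1})\,du$, gives
\begin{equation}\label{k}
k(z)\lesssim|z|^{1-d},\qquad\text{and}\qquad k(z)\lesssim a^{-\alpha}|z|^{\alpha-1-d}\ \text{ if }\alpha\ge1 .
\end{equation}
Covering $\R^d$ by unit cubes, we obtain for $b\in\K_{d,1}$
\begin{equation}\label{loc}
\sup_x\int_0^1\!\!\int|b(z)|\frac{\Psi(s,x-z)}{\rho(s)}\,dz\,ds+\sup_{x,\,s\ge1}\int|b(z)|\Psi(s,x-z)\,dz\lesssim1 .
\end{equation}
Lemma \ref{3P} and $\rho(r)\rho(s)\asymp\rho(t)\rho(\sigma)$ yield the first of the bounds
\begin{equation}\label{conv}
\frac{\Phi_{\beta_1}}\rho\circledast\Big(|f|\frac{\Phi_{\beta_2}}\rho\Big)\lesssim N(f)\frac{\Phi_{\beta_1}}\rho,\qquad
\Phi_{\beta_1}\circledast\Big(|f|\frac{\Phi_{\beta_2}}\rho\Big)\lesssim N(f)\Phi_{\beta_1}\qquad(\beta_1<\beta_2).
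\end{equation}
The second follows from the first, as $\rho$ is increasing. By \eqref{loc}, on bounded time intervals both hold for $f=b$ with a finite constant in place of $N(b)$. So we may integrate Duhamel's formula against $p^y_\sigma$ and get
\begin{equation}\label{D}
P_tp^y_\sigma(x)=p^y_{\sigma+t}(x)+\int_0^t\!\!\int q(r,x,z)\,b(z)\cdot\nabla p(\sigma+t-r,z-y)\,dz\,dr .
\end{equation}

\begin{lem}\label{step}
Let $\theta_0>0$. There is $C_1\ge1$ such that, if $\sigma\ge1$, $\theta(\sigma)\ge\theta_0$ and $\rho(\sigma)\ge2C_1$, then
\[
\Big|\log\frac{P_tp^y_\sigma(x)}{p^y_{\sigma+t}(x)}\Big|\le\sum_{0\le i\le t}\frac{2C_1}{\rho(\sigma+i)}\qquad\text{for all }t\ge0,\ x,y\in\R^d .
\]
\end{lem}

\begin{proof}
Let $0<h\le1$. By \eqref{D}, (F2), \eqref{grad}, Lemma \ref{3P} and \eqref{loc},
\[
|P_hp^y_\sigma(x)-p^y_{\sigma+h}(x)|\lesssim\frac1{\rho(\sigma)}\int_0^1\!\!\int\Psi(r,x-z)|b(z)|\Psi(\sigma,z-y)\,dz\,dr\lesssim\frac{\Psi(\sigma,x-y)}{\rho(\sigma)} .
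\]
Thus $P_hp^y_\sigma$ lies between $(1\pm C_1/\rho(\sigma))p^y_{\sigma+h}$. Since the semigroup preserves order, this can be iterated with $\sigma+1,\sigma+2,\dots$ in place of $\sigma$.
\end{proof}

\section{Estimates for $\alpha<1$}

\begin{proof}[\bf Proof of Theorem \ref{T1}, except for optimality]
For $\sigma\ge L$ we have $\theta(\sigma)=1$ and $\rho(\sigma)\ge L(\sigma/L)^{1/\alpha}$. Also $\rho(L)\asymp L$ and $a^\alpha\asymp L^{\alpha-1}$. Put $\sigma_0=2C_1L$. Since $\alpha<1$,
\[
\sum_{i\ge0}\frac1{\rho(\sigma_0+i)}\le1+\int_1^\infty s^{-1/\alpha}ds<\infty .
\]
So Lemma \ref{step} gives
\begin{equation}\label{avg}
P_tp^y_{\sigma_0}\asymp p^y_{\sigma_0+t}\qquad\text{for all }t\ge0 .
\end{equation}
By (F2), $a^\alpha(1+|w-y|)^{-d-\alpha}\lesssim q(1,w,y)\lesssim(1+|w-y|)^{-d-\alpha}$. On the other hand, $p^y_{\sigma_0}(w)\asymp L^\alpha(L+|w-y|)^{-d-\alpha}$. Hence
\[
L^{-1}p^y_{\sigma_0}\lesssim q(1,\cdot,y)\lesssim L^dp^y_{\sigma_0}.
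\]
Apply $P_{t-1}$ and use \eqref{avg}. Since $p^y_{\sigma_0+t-1}\asymp p^y_t$ for $t\ge L$, we get \eqref{e:T1}. Together with (F2) for $T=L$, this gives \eqref{HK}.
\end{proof}

\section{Estimates for $\alpha=1$}

In this section $\alpha=1$ and $\|b\|_1<\infty$. Constants may depend on $a$ and $\|b\|_1$. Put $n=d+1$. For $t\ge1$ we have $p(t,z)\asymp t(t+|z|)^{-n}$. Since $p$ is the convolution of a Gaussian kernel with a Poisson kernel, we also have, for $t\ge1$, $i\le1$ and $j\le2$,
\begin{equation}\label{der}
|\partial_t^i\nabla^jp(t,z)|\lesssim(t+|z|)^{-d-i-j},\qquad|\nabla p(t,z)|\lesssim t(t+|z|)^{-d-2}.
\end{equation}
Lemma \ref{step} gives a constant $c$ such that
\begin{equation}\label{poly}
(1+t/\sigma)^{-c}p^y_{\sigma+t}\lesssim P_tp^y_\sigma\lesssim(1+t/\sigma)^cp^y_{\sigma+t},\qquad\sigma\ge1,\ t\ge0 .
\end{equation}
(For bounded $\sigma\ge1$, replace $p^y_\sigma$ by a comparable $p^y_{\sigma'}$ with $\sigma'$ large.)

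We now work in space-time $\R^n$, with points $\x=(t,z)$. Let $\Pi_r$ be the density at time $\sqrt r$ of the rotationally symmetric $\frac12$-stable process in $\R^n$, and let $\Pi_0=\delta_0$. Then
\[
\Pi_r(\x)\asymp\frac{r^{1/2}}{(r+|\x|)^{n+1/2}},\qquad|\nabla^j\Pi_r(\x)|\lesssim\frac{\Pi_r(\x)}{(r+|\x|)^j},\qquad\Pi_r*\Pi_s=\Pi_{(\sqrt r+\sqrt s)^2}.
\]
Until the proof of the lower bound, sums over scales run over $\DD=\{1,4,16,\dots\}$.

Fix $T\ge16$. No constant below depends on $T$. By translation we may take $x=0$. For $r\ge1$ define
\begin{gather*}
G(t,z)=e^{-t/T}q(t+1,0,z)\1_{\{t>0\}},\qquad\bar b(z)=\int_{B(z,1)}|b|\lesssim1,\\
U_r=\Pi_r*G,\qquad W_r=\Pi_r*(bG),\qquad J_r=\Pi_r*(|b|G),\qquad v_r=W_r/U_r .
\end{gather*}
By (F2) for times in $[1,2]$ and the Chapman--Kolmogorov equation, $G$ is bounded, and its values at points of $\{t>0\}$ within distance $1$ of each other are comparable. Therefore
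\begin{equation}\label{unit}
G\lesssim U_4,\qquad J_r\lesssim\Pi_r*(\bar bG)\lesssim U_r,\qquad|v_r|\le V
\end{equation}
for a constant $V$.

For $|v|\le V$ let $\Gamma_v(t,z)=e^{-t/T}p(t,z-vt)\1_{\{t>0\}}$ and $G_v(t,\cdot)=\Gamma_v(t,\cdot)*q(1,0,\cdot)$. Take the Fourier transform in $z$ in Duhamel's formula, and add and subtract the constant drift $v$ in the resulting ordinary differential equation. This gives
\begin{equation}\label{frozen}
G=G_v-\nabla_z\Gamma_v*\big((b-v)G\big).
\end{equation}

\begin{lem}\label{mol}
Let $r\ge1$ and $|v|\le V$. Suppose that $\int\psi=0$ and $|\psi(\x)|+(r+|\x|)|\nabla\psi(\x)|\lesssim\Pi_r(\x)$. Then
\[
|\psi*\nabla_z\Gamma_v|\lesssim\Pi_r,\qquad|\psi*G_v(\x)|\lesssim S_r(\x):=T^{7/8}r^{1/8}(r+|\x|)^{-n}.
\]
\end{lem}

\begin{proof}
Fix $\x$ and put $\varrho=r+|\x|$. Using a smooth cutoff in $t$, write $\nabla_z\Gamma_v=K_0+K_1$, with $K_0$ supported in $\{t\le2\}$ and $K_1$ in $\{t\ge1\}$. The kernel $K_0$ has bounded $L^1$ norm and is $O(|\y|^{-n-1})$ for large $|\y|$. Hence $|\psi*K_0|\lesssim\Pi_r$. By \eqref{der}, $|K_1(\y)|\lesssim|\y|^{-n}$ and $|\nabla K_1(\y)|\lesssim|\y|^{-n-1}$.

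Let $\phi$ be a smooth cutoff with $\phi=1$ on $B(0,\varrho/4)$, $\phi=0$ off $B(0,\varrho/2)$ and $|\nabla\phi|\lesssim1/\varrho$. Integration by parts in $z$ gives $|\int\phi K_1|\lesssim1$. So
\[
|\psi*(\phi K_1)(\x)|\lesssim|\psi(\x)|+\frac{\Pi_r(\x)}\varrho\int_{|\y|<\varrho}|\y|^{1-n}d\y\lesssim\Pi_r(\x).
\]
The function $(1-\phi)K_1$ is $O(\varrho^{-n})$ and its gradient is $O(\varrho^{-n-1})$. Since $\int\psi=0$, its convolution with $\psi$ is $\lesssim\varrho^{-n}\int\Pi_r(\y)(1\wedge|\y|/\varrho)\,d\y\lesssim\Pi_r(\x)$. This proves the first bound.

Next, $0\le G_v(\x)\lesssim(T\wedge(1+t))(1+|\x|)^{-n}$ for $t>0$, and $|\nabla G_v(\x)|\lesssim(1+|\x|)^{-n}$ for $t\ge1$ by \eqref{der}. Consequently
\[
G_v(\x)\lesssim T^{7/8}(1+|\x|)^{1/8-n},\qquad
|G_v(\x-\y)-G_v(\x)|\lesssim\frac{T^{7/8}(1+|\y|)^{1/8}}{(1+|\x|)^n}\quad\text{if }|\y|\le|\x|/2 .
\]
For $|\x|\le r$ the first estimate gives the claim. For $|\x|>r$ write $\psi*G_v(\x)=\int\psi(\y)(G_v(\x-\y)-G_v(\x))d\y$. By the second estimate, the region $|\y|\le|\x|/2$ contributes $\lesssim S_r(\x)$. By the first, the remaining region contributes $\lesssim T^{7/8}(r/\varrho)^{1/2}\varrho^{1/8-n}\le S_r(\x)$.
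\end{proof}

Take $\psi=r\partial_i\Pi_r$ or $\psi=\Pi_{9r}-\Pi_r$, and convolve \eqref{frozen} with $\psi*\Pi_r$. Lemma \ref{mol} applies to both $\psi$ and $\psi*\Pi_r$. We obtain, for every $|v|\le V$,
\begin{equation}\label{key}
r|\nabla U_{4r}|+|U_{16r}-U_{4r}|\lesssim S_r+\Pi_r*|W_r-vU_r| .
\end{equation}

Fix $y\in\R^d$ and put $\x_*=(T,y)$ and $\Theta=T|\x_*|^{-n}\asymp p(T,y)$. Let $\HH(u,c)=u\log(u/c)-u+c\ge0$. For $R\in\DD$ with $R\ge16$ put $R'=(\sqrt R-2)^2\asymp R$, so that $U_R=\Pi_{R'}*U_4$.

\begin{lem}\label{ent}
We have
\[
{\cal E}_R:=\int\Pi_{R'}(\x_*-\z)\,\HH\big(U_4(\z),U_R(\x_*)\big)\,d\z\lesssim\sum_{s\ge R}(R/s)^{1/3}\big(J_s(\x_*)+(s/T)^{1/8}\Theta\big).
\]
\end{lem}

\begin{proof}
Let
\[
e_r(\x)=\min_{v\in\R^d}\int\Pi_r(\x-\z)U_r(\z)|v_r(\z)-v|^2d\z=\Big(\Pi_r*\frac{|W_r|^2}{U_r}-\frac{|W_{4r}|^2}{U_{4r}}\Big)(\x).
\]
The minimum is attained at $v=v_{4r}(\x)$. For this $v$, the last term of \eqref{key} at $\x$ is at most $(U_{4r}e_r)^{1/2}$, by the Cauchy--Schwarz inequality. The left side of \eqref{key} is also trivially $\lesssim U_{4r}$. With $f_r=\sqrt{U_{4r}}$ and $E_r=e_r+S_r$ we conclude that
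\begin{equation}\label{hell}
r^2|\nabla f_r|^2+(f_{4r}-f_r)^2\lesssim E_r .
\end{equation}
The formula for $e_r$ as a minimum shows that $E_r$ has comparable values at points within distance $r$. In particular $E_r\lesssim\Pi_r*E_r$.

For $r\ge4$ consider the entropy produced in one step,
\[
h_r(\x)=\int\Pi_r(\x-\z)\HH\big(U_r(\z),U_{4r}(\x)\big)d\z=\big(\Pi_r*(U_r\log U_r)-U_{4r}\log U_{4r}\big)(\x).
\]
Let $s=4^ir$, $i\ge0$, be the least scale with $s\ge r$ and $|\z-\x|\le s$. Then $\Pi_r(\x-\z)\lesssim(r/s)^{1/2}\Pi_s(\x-\z)$ and $U_r(\z)\lesssim(s/r)^{n+1/2}U_{4r}(\x)$. Pass from $f_{r/4}(\z)$ to $f_s(\z)$, then to $f_s(\x)$, and then to $f_r(\x)$, using \eqref{hell} at each step. Since $\HH(u,c)\lesssim(\sqrt u-\sqrt c)^2(1+\log_+(u/c))$, we get
\[
\HH\big(U_r(\z),U_{4r}(\x)\big)\lesssim(i+1)^2\sum_{r/4\le u\le s}\big(E_u(\z)+E_u(\x)\big).
\]
Hence
\[
h_r\lesssim\sum_{s\ge r}(r/s)^{1/3}\sum_{r/4\le u\le s}(\Pi_s+\Pi_u)*E_u .
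\]
By telescoping, ${\cal E}_R=\sum_{4\le r<R}\Pi_{(\sqrt R-2\sqrt r)^2}*h_r(\x_*)$. Convolution with $\Pi_{(\sqrt R-2\sqrt r)^2}$ turns $\Pi_s+\Pi_u$ into a kernel comparable with $\Pi_{R\vee s}+\Pi_{R\vee u}$. Sum first over $r$, which gives the factor $((u\wedge R)/s)^{1/3}$. Then sum over $s$ in those terms whose kernel does not depend on $s$. The result is
\[
{\cal E}_R\lesssim\sum_{s\ge R}(R/s)^{1/3}\sum_{u\le s}\Pi_s*E_u(\x_*).
\]

It remains to bound the inner sum. The part with $e_u$ telescopes:
\[
\sum_{u\le s}\Pi_s*e_u\lesssim\sum_{u\le s}\Pi_{(4\sqrt s-2\sqrt u)^2}*e_u\le\Pi_{(4\sqrt s-1)^2}*\frac{|W_1|^2}{U_1}\le VJ_{16s}\lesssim J_s .
\]
For the other part, splitting the integral at $|\z|=|\x_*|/2$ gives $\Pi_s*S_u(\x_*)\lesssim(u/T)^{1/8}\Theta\log(2+s/u)$. The sum of this over $u\le s$ is $\lesssim(s/T)^{1/8}\Theta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
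\emph{Upper bound.} All space-time functions are now evaluated at $\x_*$. For $R\ge T/4$ we have $\Pi_R(t,z)\lesssim T^{-1}p(T,z)$, so \eqref{poly} gives
\begin{equation}\label{top}
U_R\lesssim T^{-1}\int_0^\infty e^{-t/T}P_{t+1}p^y_T(0)\,dt\lesssim\Theta .
\end{equation}
Put $\omega_R=\Pi_R*\bar b$. Then
\[
\sum_R\omega_R\lesssim\int\bar b(z)(1+|z-y|)^{-d}dz\lesssim1 .
\]
For $\Lambda\ge e^2$ we have $u\le\Lambda c+2\HH(u,c)/\log\Lambda$. By \eqref{unit} and Lemma \ref{ent}, for $R\ge16$,
\[
J_R\lesssim\Pi_{R'}*(\bar bU_4)\lesssim\Lambda\omega_RU_R+\frac1{\log\Lambda}\sum_{s\ge R}(R/s)^{1/3}\big(J_s+(s/T)^{1/8}\Theta\big),
\]
with constants independent of $\Lambda$.

Let $R_0\in\DD\cap[16,T]$. Multiply by $w_R=1\wedge(T/R)^{1/4}$ and sum over $R\ge R_0$. Note that $\sum_{R\le s}w_R(R/s)^{1/3}\lesssim w_s$, that $\sum_sw_s(s/T)^{1/8}\lesssim1$, and that $\sum_Rw_RJ_R<\infty$. So for a fixed large $\Lambda$ the terms $J_s$ can be absorbed in the left side. With \eqref{top} we obtain
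\[
\sum_{R_0\le R\le T}J_R\lesssim\Theta+\sum_{R_0\le R\le T}\omega_RU_R .
\]
By \eqref{key} with $v=0$, $|U_{4R}-U_R|\lesssim(R/T)^{1/8}\Theta+J_R$. Using \eqref{top} and $U_R\asymp U_{4R}$, we arrive at
\[
U_{R_0}\lesssim\Theta+\sum_{R_0\le R\le T}\omega_RU_{4R}.
\]
The discrete Gronwall inequality gives $U_{16}\lesssim\Theta$. Hence $q(T+1,0,y)\lesssim G(\x_*)\lesssim\Theta$. With (F2), this proves $q\lesssim p$ for $t\ge1$.

\emph{Lower bound.} Fix $x,y$ and $T\ge4$, and put $F_\tau=P_{T-\tau}p^y_\tau(x)$ for $1\le\tau\le T$. Then $F_T=p(T,x-y)$ and $F_1\asymp q(T,x,y)$. For $\tau\le D\le T$ we have $p^y_\tau\gtrsim(\tau/D)p^y_D$. So \eqref{poly} gives $F_D\lesssim(D/\tau)F_\tau$, and also $F_\tau\asymp F_{2\tau}$. For $\tau\le T/4$, \eqref{D} and \eqref{der} give
\[
|F_\tau-F_{2\tau}|\lesssim\int_{T-2\tau}^{T-\tau}\!\int q(r,x,z)|b(z)|\frac{\tau}{(\tau+|z-y|)^{d+2}}\,dz\,dr .
\]
Suppose $|z-y|\le D$, where $\tau\le D\le T/4$. The Chapman--Kolmogorov equation at time $T-4D$ and the upper bound give $q(r,x,z)\lesssim F_{4D}$. By the upper bound and \eqref{loc}, the region $|z-y|>T/8$ contributes $\lesssim(\tau/T)^2F_T$. Therefore
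\[
\Big|\log\frac{F_\tau}{F_{2\tau}}\Big|\lesssim\frac{|F_\tau-F_{2\tau}|}{F_\tau}\lesssim\frac\tau T+\sum_{D=\tau,2\tau,4\tau,\dots}\frac\tau D\,D^{-d}\int_{B(y,D)}|b| .
\]
The sum of the right side over $\tau=1,2,4,\dots\le T/4$ is $\lesssim1+\|b\|_1$. Hence $F_1\gtrsim F_T$. Bounded times are covered by (F2).
\end{proof}

\section{Estimates for tight drifts}

By \eqref{k}, both parts of Theorem \ref{T3} follow from the next statement.

\begin{prop}\label{P}
There is $\varepsilon=\varepsilon(d,\alpha,M)>0$ with the following property. If $b\in\K_{d,1}$, $a\in(0,M]$, $R\ge1$ and $N(b\1_{\{|z|>R\}})\le\varepsilon$, then \eqref{HK} holds with constants depending only on $d,\alpha,M,R$ and $M_b$.
\end{prop}

We first reduce lower bounds to the near-diagonal region.

\begin{lem}\label{low}
Suppose that, for all $t>0$, $q\lesssim\Psi$ everywhere and $q(t,x,y)\gtrsim\rho(t)^{-d}$ for $|x-y|\le\rho(t)$. Then $q\gtrsim\Phi_{\beta'}$ for all $t>0$. Here $\beta'$ and the constant depend only on $d$, $\alpha$ and the constants in the hypotheses.
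\end{lem}

\begin{proof}
Let $|x-y|>\rho(t)$ and $r=\rho(t/2)/4$. Let $\tau$ be the exit time from $B(x,r)$. By the strong Markov property and the upper bound, for a small $\delta\in(0,1/2)$,
\[
\P_x(\tau\le\delta t)\le2\sup_{s\le\delta t,\,z}\P_z(|X_s-z|\ge r/2)\le1/2 .
\]
The L\'evy system then gives $\P_x(\tau\le\delta t,\,X_\tau\in B(y,r))\gtrsim a^\alpha t\,r^d|x-y|^{-d-\alpha}$. On this event $q(t-\tau,X_\tau,y)\gtrsim\rho(t)^{-d}$. Hence
\[
q(t,x,y)\ge\E_x[q(t-\tau,X_\tau,y);\tau<t]\gtrsim\theta(t)\Psi(t,x-y).
\]
This finishes the proof if $\theta(t)=1$. Otherwise $\rho(s)=\sqrt s$ for $s\le t$. Let $l=\lceil9|x-y|^2/t\rceil$. Apply the Chapman--Kolmogorov equation with $l$ equal steps, through balls of radius $\frac13\sqrt{t/l}$ equally spaced on the segment from $x$ to $y$. This gives $q(t,x,y)\ge c^lt^{-d/2}$, which is the Gaussian part.
\end{proof}

Let $B=\{|z|\le R\}$, $b_1=b\1_B$, $b_2=b-b_1$ and $\wt q=p^{a,b_2}$. By \eqref{grad} and \eqref{conv}, for small $\varepsilon$ the series
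\[
\sum_{i\ge0}p\circledast(b_2\cdot\nabla p)^{\circledast i}\qquad\text{and}\qquad g:=\sum_{i\ge0}\nabla p\circledast(b_2\cdot\nabla p)^{\circledast i}
\]
converge geometrically, with majorants $\Phi_\beta$ and $\Phi_\beta/\rho$. Iterate the identity
$q=[p+q\circledast(b_1\cdot\nabla p)]+q\circledast(b_2\cdot\nabla p)$.
On bounded time intervals the remainder tends to $0$, by (F2) and \eqref{conv}. The case $b_1=0$ shows that the first series equals $\wt q$. The general case gives
\begin{equation}\label{D2}
q=\wt q+q\circledast(b_1\cdot g).
\end{equation}
By Fubini's theorem $g$ is the weak gradient of $\wt q$ in $x$. Since $|\wt q-p|\lesssim\varepsilon\Phi_\beta$, we can fix $\varepsilon$ so that $\wt q(t,x,y)\gtrsim\rho(t)^{-d}$ for $|x-y|\le2\rho(t)$. By Lemma \ref{low},
\begin{equation}\label{tq}
\Phi_{\beta'}\lesssim\wt q\lesssim\Phi_\beta,\qquad|g|\lesssim\Phi_\beta/\rho\qquad\text{for all }t>0 .
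\end{equation}

Apply $P_t$ to \eqref{D2} at time $\sigma$, and subtract the result from \eqref{D2} at time $t+\sigma$. We get
\begin{equation}\label{D3}
P_t[\wt q(\sigma,\cdot,0)](x)=\wt q(t+\sigma,x,0)+\int_0^t\!\!\int q(r,x,z)b_1(z)\cdot g(t+\sigma-r,z,0)\,dz\,dr .
\end{equation}
Let $\zeta=\inf\{s\ge0:X_s\in B\}$. By \eqref{D3}, the Markov property and optional stopping,
\begin{equation}\label{mart}
\wt q(T-s\wedge\zeta,X_{s\wedge\zeta},0),\quad0\le s<T,\quad\text{is a martingale for every }T>0 .
\end{equation}

\begin{lem}\label{occ}
There is $\tau_0$, independent of $a$, such that for $\tau\ge\tau_0$,
\[
H:=\sup_x\E_x\int_0^\infty e^{-s/\tau}|b_1(X_s)|\,ds\lesssim\log\tau .
\]
\end{lem}

\begin{proof}
Let $R^2\le r_0\le\tau/2$ and $D=r_0\rho(r_0)^{-d}$. Define
\[
\Gamma(w)=\int_0^\infty e^{-r/\tau}\wt q(r_0+r,w,0)\,dr,\qquad\Gamma_*=\inf_B\Gamma,\qquad u(w)=\E_we^{-\zeta/\tau}.
\]
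By \eqref{mart}, $\wt q(r_0+r,w,0)\ge\E_w[\wt q(r_0+r-\zeta,X_\zeta,0);\zeta\le r]$. Integrating in $r$ gives $u\le\Gamma/\Gamma_*$. By \eqref{tq}, \eqref{rho} and $d\ge2$,
\[
\Gamma(0)\lesssim D\log\tau,\qquad\Gamma(0)-\Gamma_*\lesssim DR/\sqrt{r_0},
\]
and
\[
\int\wt q(r_0,0,w)\Gamma(w)dw=e^{r_0/\tau}\int_{r_0}^\infty e^{-r/\tau}\wt q(r_0+r,0,0)\,dr\le\Big(1+\frac{2r_0}\tau\Big)\Gamma(0)-c_1D .
\]
The constants here do not depend on $r_0$. Fix $r_0$ so that $\Gamma(0)-\Gamma_*\le c_1D/3$. Then fix $\tau_0$ so that $2r_0\Gamma(0)/\tau\le c_1D/3$ for $\tau\ge\tau_0$. It follows that
\[
\int\wt q(r_0,0,w)(1-u(w))\,dw\ge\frac{c_1D}{3\Gamma_*}\gtrsim\frac1{\log\tau}.
\]
By \eqref{shift} and (F2), there is a constant $r_1$ such that $\wt q(r_0,0,w)\lesssim q(r_1,x,w)$ for all $x\in B$ and $w\in\R^d$. So $P_{r_1}u\le1-c/\log\tau$ on $B$.

Let $h(x)$ be the expectation in the statement. By (F2) and \eqref{loc}, $H<\infty$. The strong Markov property gives $h\le Hu$ and $H=\sup_Bh$. On $B$ we have $h\le C+P_{r_1}h\le C+H(1-c/\log\tau)$, and the lemma follows.
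\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P}]
\emph{Upper bound.} Let $\tau\ge\tau_0$, and write $\rho_i=\rho(i\tau)$. Fix $x$ and put
\[
F(t)=P_t[\wt q(2\tau,\cdot,0)](x),\qquad I_j=\E_x\int_{j\tau}^{(j+1)\tau}|b_1(X_s)|\,ds .
\]
By \eqref{mart} and \eqref{tq}, $\P_w(\zeta\le\tau)\lesssim\rho_1^d\,\wt q(2\tau,w,0)$. The Markov property at time $j\tau$, the strong Markov property and Lemma \ref{occ} therefore give
\[
I_j\lesssim\rho_1^d(\log\tau)F(j\tau).
\]
For $n\tau\le t<(n+1)\tau$, \eqref{D3} gives
\[
F(t)\lesssim\Phi_\beta(t+2\tau,x)+\sum_{j=0}^nI_j\,\rho_{n+1-j}^{-d-1}.
\]
Let $S=\sup_{t\le T}F(t)/\Phi_\beta(t+2\tau,x)$, which is finite for each $T$. Since $\rho^d\Phi_\beta$ is nondecreasing in time,
\[
F(j\tau)\le S\,(\rho_{n+3}/\rho_{j+2})^d\,\Phi_\beta(t+2\tau,x)\qquad\text{for }j\le n,\ t\le T .
\]
If $i+l=n+3$, then $(\rho_{n+3}/\rho_i)^d\rho_l^{-d-1}\lesssim\rho_{i\wedge l}^{-d-1}\le\rho_1^{-d-1}(i\wedge l)^{-3/2}$. Hence
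\[
S\le C+C\,\frac{\log\tau}{\sqrt\tau}\,S ,
\]
with $C$ independent of $\tau,T,x$ and $a$. Fixing $\tau$ large, we obtain $F(t)\lesssim\Phi_\beta(t+2\tau,x)$ for all $t\ge0$.

If $\tau$ was chosen large enough, then (F2), \eqref{shift} and \eqref{tq} give $q(1,w,z)\lesssim\wt q(2\tau,w,0)$ for $z\in B$. So for $t\ge2\tau$ and $z\in B$,
\[
q(t,x,z)\lesssim F(t-1)\lesssim\Phi_{\beta''}(t,x-z)
\]
for some $\beta''<\beta$. For $t\le2\tau$ the same bound on $q$ holds by (F2). Insert it in \eqref{D2}. As $N(b_1)\lesssim1$, \eqref{conv} gives $q\lesssim\Phi_{\beta''}$ everywhere.

\emph{Lower bound.} Let $t\ge\tau_0$ and $|y|\ge\ell\ge2R$. Split the time integral in \eqref{D2} at $t/2$. By the upper bound, \eqref{k} and Lemma \ref{occ},
\[
|q-\wt q|(t,x,y)\lesssim\rho(t)^{-d}\int|b_1(z)|k(z-y)dz+\rho(t)^{-d-1}\log t\lesssim\rho(t)^{-d}\Big(\ell^{1-d}+\frac{\log t}{\sqrt t}\Big).
\]
Fix $\ell$ large. Then $q(t,x,y)\gtrsim\rho(t)^{-d}$ whenever $t$ is large, $|y|\ge\ell$ and $|x-y|\le2\rho(t)$.

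Now let $|y|<\ell$ and $|x-y|\le\rho(t)$. Choose $y_*$ with $|y_*|=\ell+1$. For large $t$, the previous case and (F2) give
\[
q(t,x,y)\ge\int_{B(y_*,1)}q(t-1,x,z)q(1,z,y)\,dz\gtrsim\rho(t)^{-d}.
\]
The meaning of ``large'' does not depend on $a$, and bounded times are covered by (F2). Lemma \ref{low} completes the proof.
\end{proof}

\section{Large time asymptotics}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Constants may depend on $a$ and $b$. We know that $q\lesssim\Psi$ for all $t$, and that $q\asymp p\asymp\Psi$ for $t\ge1$. Put
\[
\kappa(\sigma)=\sup_x\int_\sigma^\infty\!\!\int|b(z)|\frac{\Psi(s,x-z)}{\rho(s)}\,dz\,ds .
\]
Then $\kappa(0)<\infty$ and $\kappa(\sigma)\to0$ as $\sigma\to\infty$. For $\alpha<1$ this follows from \eqref{loc}. For tight $b$ it follows from
\[
\kappa(\sigma)\le N(b\1_{\{|z|>R\}})+\int_{|z|\le R}|b|\,\int_\sigma^\infty\rho(s)^{-d-1}ds .
\]
Apply Lemma \ref{3P} in \eqref{D}. Treat separately $r\ge(t+\sigma)/2$, then the smaller $r\ge\sqrt\sigma$, and then the remaining $r<\sqrt\sigma$. For $\sigma\ge1$ and all $t>0$ we get
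\begin{equation}\label{eta}
|P_tp^y_\sigma/p^y_{\sigma+t}-1|\le\eta(\sigma):=C\big(\kappa(\sqrt\sigma)+\sigma^{-1/4}\kappa(0)\big)\longrightarrow0\quad(\sigma\to\infty).
\end{equation}

Fix $y$ and let $f_t(x)=q(t,x,y)/p^y_t(x)$. Then $f_{t+\sigma}(x)=\int f_\sigma\,d\mu$, where
\[
\mu(dz)=\frac{q(t,x,z)p^y_\sigma(z)}{p^y_{t+\sigma}(x)}\,dz .
\]
By \eqref{eta}, the mass of $\mu$ is within $\eta(\sigma)$ of $1$. When $t=\sigma$, $\mu$ dominates $c$ times the uniform distribution on $B(y,\rho(\sigma))$, with $c\in(0,1)$ independent of $x,y,\sigma$.

Let $o(\sigma)=\sup_y\operatorname{osc}f_\sigma$, which is bounded for $\sigma\ge1$. Doeblin's argument gives $o(2\sigma)\le(1-c)o(\sigma)+C\eta(\sigma)$, so $o(\sigma)\to0$. Moreover, for all $t,t'>\sigma$ and all $x,x'$,
\[
|f_t(x)-f_{t'}(x')|\le o(\sigma)+C\eta(\sigma).
\]
Thus $f_t(x)$ converges, uniformly in $x$ and $y$, to a limit $m(y)$. The limit is continuous and $m\asymp1$.

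Finally, $p(t+s,y)/p(t,0)\to1$ as $t\to\infty$, by \eqref{grad} and the semigroup property. Divide $q(t+s,0,y)=\int q(t,0,z)q(s,z,y)dz$ by $p(t,0)$ and let $t\to\infty$. Dominated convergence shows that $m$ is invariant.
\end{proof}

\begin{proof}[\bf Proof of the optimality in Theorem \ref{T1}]
Let $b=\mp x/|x|$ and $\nu(dx)=m(x)dx$. Let $a$ be small, so that $a^\alpha=L^{\alpha-1}$. By Theorem \ref{T5} it suffices to show that $\sup m\gtrsim L^d$ for the inward drift and $\inf m\lesssim L^{-1}$ for the outward drift. Dividing \eqref{avg} by $p(t,0)$ and letting $t\to\infty$, we get
\begin{equation}\label{mavg}
\int(L+|x|)^{-d-\alpha}\,\nu(dx)\asymp L^{-\alpha}.
\end{equation}
By It\^o's formula and invariance, $\int\LL\varphi\,d\nu=0$ whenever $\varphi\in C_b^2$ and $\varphi,\LL\varphi\in L^1$. Recall that $\Delta^{\alpha/2}\varphi(x)={\cal A}\int(\varphi(x+z)-\varphi(x))|z|^{-d-\alpha}dz$. Put $\<x\>=(1+|x|^2)^{1/2}$ and $R=\delta L$, where $\delta$ is a small constant. We take $a$ so small that $R\ge8$.

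\emph{Inward drift.} Let $\chi=(1-\<x\>/R)_+$ and $\varphi=R\chi^3$. Then
\[
\Delta\varphi+b\cdot\nabla\varphi\ge3\chi^2\,\frac{|x|-d}{\<x\>}\ge\chi^2-C\1_{B(0,2d)} .
\]
Since $\varphi(x)-\varphi(x+z)\le3\chi(x)^2(|z|\wedge R)$, the negative part of the integrand in $a^\alpha\Delta^{\alpha/2}\varphi$ contributes at least $-C\delta^{1-\alpha}\chi^2\ge-\chi^2/2$. If $\<x\>\ge R/2$, jumps into $B(0,R/8)$ contribute $\gtrsim a^\alpha R^{d+1}(R+|x|)^{-d-\alpha}$. If $\<x\>\le R/2$, then $\chi\ge1/2$. Hence
\[
\LL\varphi\ge cL^{d+\alpha}(L+|x|)^{-d-\alpha}-C\1_{B(0,2d)} .
\]
By \eqref{mavg}, $\nu(B(0,2d))\gtrsim L^d$.

\emph{Outward drift.} Let $\varphi_\gamma=((\gamma+2)^2+|x|^2)^{-\gamma/2}$. Direct computation gives $(\Delta+b\cdot\nabla)\varphi_\gamma\le-c\<x\>^{-\gamma-1}$. Splitting the jump integral at $|z|=\<x\>/2$ gives $\Delta^{\alpha/2}\varphi_\gamma\lesssim\<x\>^{-(\gamma\wedge d)-\alpha}$ for $\gamma\ne d$.

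First take $\gamma=d+\alpha-1$. Let $\varphi$ be $\varphi_\gamma$ times a standard cutoff equal to $1$ on $B(0,R)$ and to $0$ off $B(0,2R)$. For $|x|<R$,
\[
\LL\varphi\le\LL\varphi_\gamma\le-(c-C\delta^{1-\alpha})\<x\>^{-d-\alpha}.
\]
For $|x|\ge R$ we have $\LL\varphi\lesssim(L+|x|)^{-d-\alpha}$, because $a^\alpha\int\varphi\lesssim1$. So \eqref{mavg} gives $\int\<x\>^{-d-\alpha}d\nu\lesssim L^{-\alpha}$.

Next, $\LL\varphi_{d+1}\le-c\<x\>^{-d-2}+Ca^\alpha\<x\>^{-d-\alpha}$. Integrating against $\nu$ yields $\nu(B(0,1))\lesssim a^\alpha L^{-\alpha}=L^{-1}$.
\end{proof}

\section{Sharpness of the conditions on the drift}

\begin{proof}[\bf Proof of Theorem \ref{T4}(i) and Corollary \ref{C}]
Suppose that \eqref{HK} holds for $b(z)=-V(z)z/|z|$. Here $b\cdot\nabla p=V|\nabla p|\ge0$. Duhamel's formula at $x=y=0$ gives
\[
\rho(t)^{-d}\gtrsim q(t,0,0)\gtrsim\rho(t)^{-d}\int_0^{t/2}\!\!\int_{|z|\le\rho(t)}V(z)|\nabla p(s,z)|\,dz\,ds .
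\]
Let $t\to\infty$, and use \eqref{grad} for $s\in[s_z,2s_z]$, where $\rho(s_z)=|z|$. We obtain
\begin{equation}\label{nec}
\int V(z)\big(|z|^{1-d}\wedge a^{-\alpha}|z|^{\alpha-1-d}\big)dz\le C' ,
\end{equation}
where $C'$ depends only on $d,\alpha$ and the constants in \eqref{HK}. Moving the origin proves Theorem \ref{T4}(i). The necessity statements in the corollary follow from \eqref{nec}, the second by letting $a\to0$.

For sufficiency let $\gamma\in[1,2]$ and $\int_1^\infty V(r)r^{\gamma-2}dr<\infty$. By the Hardy--Littlewood rearrangement inequality and dominated convergence,
\[
\|b\1_{\{|y|>R\}}\|_\gamma\le\int V(|y|\vee R)\big(|y|^{1-d}\wedge|y|^{\gamma-1-d}\big)dy\longrightarrow0 .
\]
So Theorem \ref{T3} applies. The case of fixed $a$ and $\alpha<1$ is Theorem \ref{T1}.
\end{proof}

From now on $\alpha\in(1,2)$, and constants may depend on $a$. We prescribe the flux $j=bm$ of an invariant density $m$, which makes the problem linear. For a vector field $j$ put
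\[
Tj(y)=c_{d,\alpha}\int\frac{j(z)\cdot(y-z)}{|y-z|^{d+2-\alpha}}\,dz,\qquad[j]=\sup_x\int|j(z)||x-z|^{\alpha-1-d}dz .
\]
Here $c_{d,\alpha}>0$ is chosen so that $T=-(-\Delta)^{-\alpha/2}\operatorname{div}$. The operator $T$ commutes with rigid motions and with the scaling $j\mapsto\delta^{1-\alpha}j(\cdot/\delta)$, in the sense that $Tj$ becomes $(Tj)(\cdot/\delta)$. These operations preserve $[j]$.

Call a nonzero $j\in C_c^\infty(\R^d;\R^d)$ \emph{admissible} if $m_j:=1+Tj>0$ everywhere. Since $m_j\to1$ at infinity, we then have $\inf m_j>0$. Put $b_j=j/m_j$ and $S(j)=\sup\{m_j(z):j(z)\ne0\}$.

\begin{lem}\label{gadget}
There is an admissible $j_0$ with $\int|b_{j_0}|<|\int j_0|$.
\end{lem}

\begin{proof}
Write $z=(z_1,z')\in\R\times\R^{d-1}$. Let $J(z)=(v(z'),h(z'))$, where $v\ge0$ and $h$ are smooth with compact support in $\R^{d-1}$. Since $1<\alpha<d$, the integral defining $TJ$ converges absolutely. By oddness in $z_1-y_1$, it equals
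\[
\mu(y')=c\int h(z')\cdot(y'-z')|y'-z'|^{\alpha-1-d}dz' .
\]
This function is bounded and continuous, and does not depend on $v$. Take $h(z')=-z'\psi(z')$ with a small nonzero bump $\psi\ge0$, so that $|\mu|\le1/4$ and $c_0:=\mu(0)/2>0$. Take $v$ supported in $\{\mu\ge c_0\}$.

Let $\varphi\in C_c^\infty(\R)$ be nonzero with $0\le\varphi\le1$, and put $j(z)=\varphi(z_1/\Lambda)J(z)$. With $\gamma=1-\alpha/2<d-\alpha$ we have, uniformly in $y$,
\[
|Tj(y)-\varphi(y_1/\Lambda)\mu(y')|\lesssim\Lambda^{-\gamma}\int|J(z)||y-z|^{\alpha-1-d+\gamma}dz\lesssim\Lambda^{-\gamma},
\]
with a constant depending on $J$. So $m_j\ge1/2$ for large $\Lambda$, and as $\Lambda\to\infty$,
\[
\frac1\Lambda\int|b_j|\le2\int|h|\int\varphi+\int v\int\frac{\varphi}{1+c_0\varphi}+o(1),\qquad\frac1\Lambda\Big|\int j\Big|\ge\int v\int\varphi .
\]
Choose first $\int v$ and then $\Lambda$ large.
\end{proof}

After scaling and rotation we may assume that $j_0$ is supported in $B(0,1)$, that $\int j_0=Fe_1$ with $F>0$, and that $\int|b_{j_0}|=\vartheta F$ with $\vartheta<1$. Then $\int|j_0|/m_{j_0}\le\vartheta\int|j_0|$, so $S(j_0)\ge1/\vartheta$.

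\begin{lem}\label{refine}
For every admissible $j$ there is an admissible $j'$ with
\[
[b_{j'}]\le\vartheta[b_j]+[b_{j_0}]+1,\qquad S(j')\ge\vartheta^{-1/2}S(j).
\]
\end{lem}

\begin{proof}
Write $m=m_j$. Partition $\R^d$ into cubes $Q_i$ of side $\ell$ with centers $z_i$. Below, $o(1)$ denotes errors that tend to $0$ uniformly as $\ell\to0$. If $j(z_i)\ne0$, choose $\delta_i>0$ and a rotation $O_i$ with $m(z_i)\delta_i^{d+1-\alpha}F\,O_ie_1=\ell^dj(z_i)$. With $A_iz=O_i^{-1}(z-z_i)/\delta_i$, put
\[
j_i=m(z_i)\delta_i^{1-\alpha}O_i\,j_0\circ A_i,\qquad b_i=\delta_i^{1-\alpha}O_i\,b_{j_0}\circ A_i,\qquad n_i=m_{j_0}\circ A_i .
\]
If $j(z_i)=0$, put $j_i=b_i=0$ and $n_i=1$. Let $j'=\sum_ij_i$. Since $\alpha>1$, we have $\max_i\delta_i=o(\ell)$. Moreover,
\begin{gather*}
Tj_i=m(z_i)(n_i-1),\qquad\int j_i=\ell^dj(z_i),\qquad\int|j_i|\lesssim\ell^d,\\
\int|b_i|=\vartheta\ell^d|b_j(z_i)|,\qquad[b_i]\le[b_{j_0}].
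\end{gather*}

For $y\in Q_i$ we claim that
\[
\sum_{l\ne i}Tj_l(y)=Tj(y)+o(1),\qquad\sum_{l\ne i}\int|b_l(z)||y-z|^{\alpha-1-d}dz\le\vartheta[b_j]+o(1).
\]
Indeed, fix $r>0$ and let $\ell$ be small. The terms with $|z_l-y|\le r$ contribute $\lesssim\ell^d\sum|z_l-y|^{\alpha-1-d}\lesssim r^{\alpha-1}$. Away from the singularity the kernels are bounded and uniformly continuous, so the other terms form Riemann sums up to $o(1)$. Letting $r\to0$ proves the claim.

It follows that on $Q_i$,
\[
m_{j'}=m+m(z_i)(n_i-1)+o(1)=m(z_i)n_i\,(1+o(1)).
\]
So $j'$ is admissible for small $\ell$, and $|b_{j'}|\le(1+o(1))\sum_i|b_i|$. This gives the first bound. The same formula gives $S(j')\ge S(j)S(j_0)-o(1)$, and hence the second.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(ii)]
Iterating Lemma \ref{refine} gives admissible fields $j^{(n)}$ with $\sup_n[b_{j^{(n)}}]<\infty$ and $S(j^{(n)})\to\infty$. We first pass from $\Delta^{\alpha/2}$ to $\Delta+a^\alpha\Delta^{\alpha/2}$. Put
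\[
T_aj(y)=\int_0^\infty\!\!\int j(z)\cdot\nabla p(s,z-y)\,dz\,ds .
\]
For $j\in C_c^\infty$ and $j_\lambda=a^\alpha\lambda^{1-\alpha}j(\cdot/\lambda)$, the function $(T_aj_\lambda)(\lambda\,\cdot)$ has Fourier transform
\[
\frac{-i\xi\cdot\hat j(\xi)}{a^{-\alpha}\lambda^{\alpha-2}|\xi|^2+|\xi|^\alpha}.
\]
It therefore converges uniformly to $Tj$ as $\lambda\to\infty$. Dilating each $j^{(n)}$ enough, we get fields $j_n\in C_c^\infty$ for which $m_n:=1+T_aj_n$ satisfies
\[
\iota_n:=\inf m_n\in(0,1],\qquad\sup m_n\to\infty,\qquad\sup|j_n/m_n|\le1/n,\qquad\sup_n[j_n/m_n]<\infty .
\]

Next we place these fields far apart. Let $W_n(y)=C\int|j_n(z)||y-z|^{\alpha-1-d}dz$. By \eqref{grad} and \eqref{k} we can choose $C\ge1$ so that $W_n$ dominates the integral of the absolute value in $T_aj_n$. Each $W_n$ is bounded and vanishes at infinity. Translating the $j_n$ one after another, we can arrange that there are disjoint balls $B_n\supset\operatorname{supp}j_n$, $n\ge1$, with
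\[
W_n\le2^{-n-1}\iota_n\text{ off }B_n,\qquad W_l\le2^{-l-1}\iota_n\text{ on }B_n\ (l\ne n),\qquad\inf_{y\in B_n}|y|\ge n+\sup W_n .
\]
Put $j=\sum_nj_n$, $m=1+T_aj$ and $b=j/m$. Then $m$ is continuous, $m\ge m_n/2$ on $B_n$, and $m\ge1/2$ off the balls. So $m$ is unbounded, while $\sum_nW_n(y)\le1+|y|$ and $m(y)\le2+|y|$. The drift $b$ is continuous and vanishes at infinity. In the integral defining $[b]$ at a point $x$, the $n$th field contributes at most $2[j_n/m_n]$ if $x\in B_n$, and at most $2^{-n}$ otherwise. Hence $\|b\|_\alpha\le[b]<\infty$.

We show that $m$ is invariant. By Fubini's theorem,
\begin{equation}\label{pm}
p(t,\cdot)*m(y)=1+\int_t^\infty\!\!\int j(z)\cdot\nabla p(s,z-y)\,dz\,ds .
\end{equation}
Therefore $u_t=m$ solves
\[
u_t(y)=p(t,\cdot)*m(y)+\int_0^t\!\!\int u_{t-s}(z)b(z)\cdot\nabla p(s,z-y)\,dz\,ds .
\]
By Duhamel's formula, so does $u_t(y)=\int m(x)q(t,x,y)dx$. Since $\alpha>1$, both solutions are $O(1+|y|)$ on bounded time intervals. On such intervals their difference, measured in the norm $\sup_y|\cdot|/(1+|y|)$, is a bounded function $f$ with $f(t)\lesssim\int_0^ts^{-1/2}f(t-s)ds$. So $f=0$.

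Finally, suppose that $q\le C'p$ for $t\ge1$. Invariance gives $m(y)\le C'\,p(t,\cdot)*m(y)$. By \eqref{pm}, the right side tends to $C'$ as $t\to\infty$. Thus $m$ is bounded, a contradiction.
\end{proof}

\end{document}
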